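\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Toeplitz products on the polydisk]{Toeplitz products, two weight inequalities, and testing conditions on the polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the $L^p\to L^q$ two weight problem, $1<p\le q<\infty$, can be solved by testing conditions in several parameters. When $p=q$ it cannot. On the Hardy and Bergman spaces of the polydisk we construct unbounded Toeplitz products $T_fT_{\overline g}$, with $f$ and $g$ analytic, that satisfy Sarason's condition and both testing conditions over all measurable sets, even after the test functions are multiplied by any prescribed family of finite Vapnik--Chervonenkis dimension. Testing fails in the same way for the double Hilbert transform, product fractional integrals, the strong maximal function, and the Fock projection. When $p<q$, Sarason's condition alone characterizes the two weight inequality for the Bergman projection of any product of balls, with arbitrary measures. We obtain corresponding characterizations for product fractional integrals and strong fractional maximal functions with any number of parameters.
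\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disk with normalized area measure $dA$. For $s>1$ put $d\mu_s=(s-1)(1-|z|^2)^{s-2}dA$, and let $\mu_1$ be normalized arc length on $\partial\D$. Write $\mu$ for the product of $d$ copies of $\mu_s$, and $A^p_s$ for the analytic subspace of $L^p(\mu)$. Thus $A^p_1$ is the Hardy space of the polydisk $\D^d$, and $A^p_s$ is a weighted Bergman space when $s>1$. The orthogonal projection $P$ onto $A^2_s$ has kernel
\[
K(z,w)=\prod_{i=1}^d(1-z_i\overline{w_i})^{-s},
\]
and we set $k_u=K(\cdot,u)/K(u,u)^{1/2}$. For $1<p<\infty$, $P$ is bounded on $L^p(\mu)$. When $s>1$, so is the operator $|P|$ with kernel $|K|$.

\medskip
Let $p'$ be the exponent conjugate to $p$. Given $f\in A^p_s$ and $g\in A^{p'}_s$, the Toeplitz product $T_fT_{\overline g}$ sends $h$ to $fP(\overline gh)$. Sarason \cite{S} asked when this operator is bounded, and proposed (for $d=1$, $p=2$) the condition
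\begin{equation}\label{sar}
\sup_{u\in\D^d}\|fk_u\|_{p}\,\|gk_u\|_{p'}<\infty .
\end{equation}
Since $P(\overline gh)=P(\overline gPh)$, boundedness of $T_fT_{\overline g}$ on $A^p_s$ is the same as boundedness of $M_fPM_{\overline g}$ on $L^p(\mu)$, where $M_f$ is multiplication by $f$. As Cruz-Uribe \cite{CU} noticed, this is a two weight inequality. With $\tau=|f|^p$ and $\sigma=|g|^{p'}$, the inequality and its dual read
\begin{equation}\label{tw}
\|P(\sigma h)\|_{L^p(\tau)}\le C\|h\|_{L^p(\sigma)},\qquad
\|P(\tau h)\|_{L^{p'}(\sigma)}\le C\|h\|_{L^{p'}(\tau)}.
\end{equation}
Isralowitz \cite{I} characterized the invertible products on Hardy, Bergman and Fock spaces, where one weight suffices. He pointed to the two weight problem as the obstacle to describing the bounded ones.

\medskip
Condition \eqref{sar} is not sufficient, by examples of Nazarov \cite{N} for the Hardy space and of Aleman, Pott and Reguera \cite{APR} for the Bergman space. In one variable the right answer is given by testing conditions of the kind introduced by Sawyer \cite{S1,S3}. The first statement below comes from the work of Lacey, Sawyer, Shen and Uriarte-Tuero \cite{LSSU} and Lacey \cite{L}, and the second from \cite{APR}.

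\begin{theorem}\label{known}
Let $d=1$ and $p=2$. On the Hardy space, $T_fT_{\overline g}$ is bounded if and only if \eqref{sar} holds and \eqref{tw} holds for characteristic functions of arcs. On the Bergman space $A^2_2$, it is bounded if and only if \eqref{tw}, with $|P|$ in place of $P$, holds for characteristic functions of Carleson squares.
\end{theorem}

For $d\ge2$ much less is known. Stroethoff and Zheng \cite{SZ} showed that on $A^2_2$ condition \eqref{sar} is necessary and a $2+\epsilon$ version of it is sufficient. Carleson's example \cite{Ca} warns that single rectangles should not be enough for a testing theorem. On the other hand, testing on unions of rectangles succeeds in Chang's embedding theorem \cite{Ch} and for the Dirichlet space of the bidisk \cite{AMPS}. Sawyer \cite{S2} proved a testing theorem for the two dimensional Hardy operator with arbitrary weights. Jawerth \cite{J} proved one for the strong maximal function, assuming that the strong maximal operator formed with $\sigma$ is bounded on $L^p(\sigma)$. The closest negative results we know are those of Mozolyako, Psaromiligkos and Volberg \cite{MPV}, who showed that several one-sided testing conditions do not control a model embedding on a product of two trees.

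\medskip
In Section 2 we show that Theorem \ref{known} has no analogue on the polydisk, for any $p$ and any $s\ge 1$. One may assume \eqref{sar} and test both inequalities in \eqref{tw} on all measurable sets. One may also multiply the test functions by reproducing kernels, by rational functions of bounded degree, or by the members of any other family of finite Vapnik--Chervonenkis dimension that is fixed in advance. The Toeplitz product can still be unbounded. This rules out a solution by testing, though not a criterion involving auxiliary functions that depend on the weights.

\medskip
In Section 3 we show that the situation is reversed when the target exponent is larger. For $p<q$, the analogue of \eqref{sar} characterizes the $L^p\to L^q$ two weight inequality on every product of balls, with no side condition on the measures.

\medskip
Section 4 carries both results over to $\R^{n_1}\times\dots\times\R^{n_d}$, and the negative one to the Fock projection. In one parameter, the criteria obtained there for $p<q$ go back to Gabidzashvili and Kokilashvili, to Sawyer and Wheeden (see \cite{SWh}), and to Wheeden \cite{W}. For product fractional integrals, Sawyer and Wang \cite{SWa1} showed that the rectangle condition without tails is insufficient. The positive results known to us assume product, doubling or power weights, or a bump condition \cite{SWa1,SWa2,TY}. For the two dimensional Hardy operator with $p<q$, see \cite{SU}. Section 5 contains the random construction on which our counterexamples rest.

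\medskip
The value of a constant $C$ or $c$ may differ between occurrences.

\section{Toeplitz products on the Hardy and Bergman spaces}

We first specify the test functions. A family $\Phi$ of Borel functions on a space $X$ will be called \emph{tame, of dimension at most $D$}, if the sets
\[
\{(x,t)\in X\times(0,\infty):\ t|\varphi(x)|>\lambda\},\qquad \varphi\in\Phi,\ \lambda>0,
\]
have Vapnik--Chervonenkis (VC) dimension at most $D$. This means that they do not cut out all subsets of any set of $D+1$ points. A \emph{$\Phi$-test function} is a Borel function $h$ with $|h|=|\varphi|\chi_E$, where $\varphi\in\Phi$ and $E$ is an arbitrary Borel set.

For example, fix $c>0$ and a finite dimensional space of functions. As $F$ and $G$ range over this space, the functions $|F/G|^c\chi_{\{G\ne0\}}$ form a tame family. Indeed, the positivity sets of a finite dimensional real vector space have finite VC dimension, and so do their pairwise intersections \cite[Chapter 4]{DL}. This covers the constants, any fixed power of the kernels $k_u$, and the rational functions of $z,\overline z$ of bounded degree. A finite union of tame families is tame, with a bound on its dimension that depends only on theirs. Multiplying a family by a fixed positive function does not change its dimension.

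Let $P^\sharp=P$ if $s=1$ and $P^\sharp=|P|$ if $s>1$. Our main result is as follows.

\begin{theorem}\label{main}
Let $d\ge2$, $s\ge1$ and $1<p<\infty$, and let $\Phi_1,\Phi_2,\dots$ be tame families on $\overline\D^d$. There exist $f,g\in\bigcap_{t<\infty}A^t_s$ such that, with $\tau=|f|^p$ and $\sigma=|g|^{p'}$:
\begin{enumerate}
\item[(a)] For each $j$ there is a constant $C=C_j$ with which both inequalities in \eqref{tw} hold for all $\Phi_j$-test functions, even with $P^\sharp$ in place of $P$.
\item[(b)] Condition \eqref{sar} holds, and both operators in \eqref{tw} satisfy the corresponding weak type inequalities for all $h$.
\item[(c)] $T_fT_{\overline g}$ is unbounded on $A^p_s$.
\end{enumerate}
\end{theorem}

The proof places a grid of very high dimension inside the polydisk. The points $a$ of $\{1,\dots,m\}^n$, $m\ge2$, will be called \emph{sites}. A \emph{line} $\ell$ in direction $i$ consists of the $m$ sites with prescribed coordinates $a_j=\ell_j$ for all $j\ne i$. Sites and lines together are called \emph{nodes}. The following proposition will be proved in Section 5.

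\begin{proposition}\label{grid}
Given $1<p<\infty$, $\eta>0$ and $D$, there exist $m,n$ with the following property. Let $\Phi$ be a tame family on $X$ of dimension at most $D$, and let a probability measure $\nu_\zeta$ on $X$ be given for each node $\zeta$. Then there are numbers $\sigma_a,\tau_\ell\in[0,1]$ such that the map
\[
(h_a)_a\longmapsto\Big(\sum_{a\in\ell}\sigma_ah_a\Big)_\ell
\]
has norm at least $1/3$ between the $L^p$ spaces with weights $(\sigma_a)$ and $(\tau_\ell)$, while every $\Phi$-test function $h$ satisfies
\begin{align}
\sum_\ell\tau_\ell\Big(\sum_{a\in\ell}\sigma_a\int|h|\,d\nu_a\Big)^p&\le\eta^p\sum_a\sigma_a\int|h|^p\,d\nu_a,\label{g1}\\
\sum_a\sigma_a\Big(\sum_{\ell\ni a}\tau_\ell\int|h|\,d\nu_\ell\Big)^{p'}&\le\eta^{p'}\sum_\ell\tau_\ell\int|h|^{p'}\,d\nu_\ell.\label{g2}
\end{align}
\end{proposition}

We also need three lemmas. The first is the only place where $d\ge2$ is used. It rests on the digit reversal of van der Corput and Hammersley, a familiar source of incidences between points and rectangles (see \cite{Cz}).

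\begin{lemma}\label{geo}
Fix $m,n$ and $d\ge2$. For small $\delta>0$ there are distinct points $x(\zeta)\in(0,\infty)^d$, one for each node, such that as $\delta\to0$,
\[
\delta^{-2n}\prod_{i=1}^d|x_i(\ell)-x_i(a)|\longrightarrow
\begin{cases}1&\text{if }a\in\ell,\\ \infty&\text{if }a\notin\ell.\end{cases}
\]
Moreover, all the differences $x_i(\ell)-x_i(a)$ are positive when $a\in\ell$.
\end{lemma}

\begin{proof}
For a site $a$ and a line $\ell$ in direction $i$, put
\begin{align*}
x_1(a)&=\sum_ja_j\delta^{2j},& x_1(\ell)&=\sum_{j<i}\ell_j\delta^{2j}+\delta^{2i-1},\\
x_2(a)&=\sum_ja_j\delta^{2(n+1-j)},& x_2(\ell)&=\sum_{j>i}\ell_j\delta^{2(n+1-j)}+\delta^{2n-2i+1}.
\end{align*}
Let any remaining coordinates be $1$ for sites and $2$ for lines. The quotient $(x_1(\ell)-x_1(a))/\delta^{2i-1}$ tends to $1$ if $a_j=\ell_j$ for all $j<i$, and its modulus tends to $\infty$ otherwise. The same holds for $(x_2(\ell)-x_2(a))/\delta^{2n-2i+1}$ and the indices $j>i$. Different nodes give different pairs of polynomials in $\delta$, so the points are distinct for small $\delta$.
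\end{proof}

For $f,g\in\bigcap_{t<\infty}L^t(\mu)$, not necessarily analytic, let $\cN(f,g)$ be the norm of $M_fP^\sharp M_{\overline g}$ on $L^p(\mu)$. Let $\cT_\Phi(f,g)$ be the least constant with which both inequalities in \eqref{tw}, for $P^\sharp$, hold on all $\Phi$-test functions. The norm $\cN(f,g)$ increases with $|f|$ and $|g|$, and
\begin{equation}\label{triv}
\max\{\cT_\Phi(f,g),\|M_fPM_{\overline g}\|\}\le\cN(f,g)\le C_0\|f\|_\infty\|g\|_\infty,
\end{equation}
where $C_0$ is the norm of $P^\sharp$ on $L^p(\mu)$. If $h\in L^p(\sigma)$, then $\sigma h\in L^t(\mu)$ for $1<t<p$. Hence $P^\sharp(\sigma h)$ is well defined, and the continuity of $P^\sharp$ on $L^t(\mu)$ justifies the decompositions in the next proof.

\begin{lemma}\label{sub}
If $|f|\le\sum_{i\ge1}|f_i|$ and $|g|\le\sum_{j\ge1}|g_j|$, then
\[
\cT_\Phi(f,g)\le\sum_{i,j}2^{i+j}\,\cT_\Phi(f_i,g_j).
\]
\end{lemma}

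\begin{proof}
Partition $\{g\ne0\}$ into sets $G_j$ on which $|g|\le2^j|g_j|$. Put $\sigma_j=|g_j|^{p'}$ and write $\sigma\chi_{G_j}=2^{jp'}\theta_j\sigma_j$ with $0\le\theta_j\le1$. For a test function $h\in L^p(\sigma)$ we have
\[
\sigma h\chi_{G_j}=2^{jp'}\int_0^1\sigma_j\,h\chi_{\{\theta_j>t\}}\,dt,
\]
and each $h\chi_{\{\theta_j>t\}}$ is again a test function. By the inequalities of Minkowski and Jensen,
\begin{align*}
\|f_iP^\sharp(\sigma h\chi_{G_j})\|_p
&\le2^{jp'}\cT_\Phi(f_i,g_j)\Big(\int|h|^p\theta_j\sigma_j\,d\mu\Big)^{1/p}\\
&\le2^j\,\cT_\Phi(f_i,g_j)\|h\|_{L^p(\sigma)}.
\end{align*}
Summing over $i$ and $j$ gives the first inequality in \eqref{tw}. The second is symmetric.
\end{proof}

Let $\psi(z)=i(1-z)/(1+z)$, which maps $\D$ onto the upper half plane with $\psi(1)=0$. For $r>0$ put
\[
e_r(z)=\prod_{i=1}^d\min\Big\{\frac{|\psi(z_i)|}{r},\frac{r}{|\psi(z_i)|}\Big\},\qquad z\in\overline\D^d .
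\]

\begin{lemma}\label{block}
Given $0<\epsilon<1$ and $D$, there is $R\ge1$ with the following property. For every $0<r<1/R$ and every tame $\Phi$ of dimension at most $D$, there are $f,g$, analytic in $\D^d$ and continuous on its closure, such that
\[
|f|,|g|\le Re_r,\qquad\cT_\Phi(f,g)\le\epsilon,\qquad\|M_{f\chi_V}PM_{\overline g\chi_V}\|\ge1/\epsilon,
\]
where $V=\{Re_r\ge1\}$.
\end{lemma}

\begin{proof}
Take $m,n$ from Proposition \ref{grid} with $\eta=\epsilon^2/200$, and let $L$ be the number of nodes. Using the points of Lemma \ref{geo}, set
\[
U_\zeta=\{z\in\overline\D^d:\ |\psi(z_i)/r-x_i(\zeta)|<\rho\ \text{ for all }i\},\qquad\kappa=(2r)^{ds}\delta^{2ns}.
\]
In one variable,
\[
1-z\overline w=\frac{(1+z)(1+\overline w)}{2i}\big(\psi(z)-\overline{\psi(w)}\big).
\]
We may therefore fix a small $\delta$, and then small $\rho$ and $r_0$, so that the following holds for $r<r_0$. The sets $U_\zeta$ are disjoint, $e_r\ge c>0$ on each of them, and
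\begin{equation}\label{ker}
|\kappa K(z,w)-\omega\chi_\ell(a)|\le\eta/L\qquad(z\in U_\ell,\ w\in U_a),
\end{equation}
where $\omega=e^{i\pi ds/2}$. The constants $c,C$ in this proof are independent of $r$, of $\Phi$, and of the integer $N$ below.

For $x>0$ and $\operatorname{Im}\xi\ge0$, let
\[
F_x(\xi)=\frac{1}{\big(1-i(\xi-x)\big)\big(1-i(x^{-1}-\xi^{-1})\big)}.
\]
Then $F_x(x)=1$ and $|F_x(\xi)|^{-2}\ge(1+|\xi-x|^2)(1+|x^{-1}-\xi^{-1}|^2)$. For large $N$ define the peak functions
\[
E_\zeta(z)=\prod_{i=1}^dF_{x_i(\zeta)}(\psi(z_i)/r)^N .
\]
They satisfy $|E_\zeta|\le Ce_r$ everywhere, and $|E_\zeta|\le(1+\rho^2)^{-N/2}$ off $U_\zeta$. Also $|E_\zeta|\ge c$ where $|\psi(z_i)/r-x_i(\zeta)|<1/N$ for all $i$. Hence the numbers
\[
I_\ell=\int_{U_\ell}|E_\ell|^p\,d\mu,\qquad I_a=\int_{U_a}|E_a|^{p'}\,d\mu
\]
are at least $c(r/N)^{ds}$. Apply Proposition \ref{grid} to the probability measures $d\nu_\ell=I_\ell^{-1}\chi_{U_\ell}|E_\ell|^pd\mu$ and $d\nu_a=I_a^{-1}\chi_{U_a}|E_a|^{p'}d\mu$, and put
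\[
f=\sum_\ell(\kappa\tau_\ell/I_\ell)^{1/p}E_\ell,\qquad g=\sum_a(\kappa\sigma_a/I_a)^{1/p'}E_a .
\]
All the coefficients are at most $CN^{ds}$.

Let $f_1,g_1$ be the same sums with $E_\zeta\chi_{U_\zeta}$ in place of $E_\zeta$. Then
\[
|f_1|^p\mu=\kappa\sum_\ell\tau_\ell\nu_\ell,\qquad|g_1|^{p'}\mu=\kappa\sum_a\sigma_a\nu_a .
\]
Multiplying both measures by $\kappa$ changes norms and testing constants in the same way as multiplying the kernel by $\kappa$. So we must consider the kernels $\kappa K$ and $\kappa|K|$ between the measures $\sum\sigma_a\nu_a$ and $\sum\tau_\ell\nu_\ell$, each of mass at most $L$. By \eqref{ker}, the resulting operators are within $\eta$ in norm of those with kernels $\omega\chi_\ell(a)$ and $\chi_\ell(a)$. Proposition \ref{grid} now gives
\[
\cT_\Phi(f_1,g_1)\le2\eta,\qquad\|M_{f_1}PM_{\overline{g_1}}\|\ge\tfrac13-\eta .
\]

Put $f_2=f-f_1$ and $g_2=g-g_1$. By \eqref{triv},
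\[
\cN(f_1,g_2)+\cN(f_2,g_1)+\cN(f_2,g_2)\le CN^{2ds}(1+\rho^2)^{-N/2}\le\eta
\]
for a suitable $N$ depending on neither $r$ nor $\Phi$. Lemma \ref{sub} gives $\cT_\Phi(f,g)\le48\eta$. For any set $V$ containing every $U_\zeta$ we also have $\|M_{f\chi_V}PM_{\overline g\chi_V}\|\ge\frac13-2\eta\ge\frac14$. It remains to multiply $f$ by $4/\epsilon$ and to take $R$ large.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}.}
We may assume that $\Phi_1\subseteq\Phi_2\subseteq\cdots$, and that $\Phi_1$ contains every $|k_u|^{p'-1}$, and in particular the constant $1$.

We first note that for fixed $r$ and $t<\infty$,
\begin{equation}\label{lim}
\|e_{r'}\|_t+\|e_re_{r'}\|_\infty+\cN(e_r,e_{r'})+\cN(e_{r'},e_r)\longrightarrow0\qquad(r'\to0).
\end{equation}
The first term tends to zero by dominated convergence, and the second is at most $(r'/r)^d$. The operators in the other two terms are tensor products, so for them we may take $d=1$. If $|z-1|>2\rho$ and $|w-1|\le\rho$, then $|K(z,w)|\le\rho^{-s}$. Therefore
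\[
\cN(e_r,e_{r'})\le C\sup_{|z-1|\le2\rho}e_r+C\sup_{|w-1|>\rho}e_{r'}+\rho^{-s}\|e_{r'}\|_{p'} .
\]
Let $r'\to0$ and then $\rho\to0$. The last term in \eqref{lim} is treated in the same way.

Let $R_j$ be given by Lemma \ref{block} for $\epsilon=8^{-j}$ and the dimension of $\Phi_j$. By \eqref{lim} we can choose $r_j<1/R_j$ successively so that the functions $w_j=R_je_{r_j}$ satisfy, for all $i\ne j$,
\[
\|w_j\|_{L^j(\mu)}\le2^{-j},\qquad\cN(w_i,w_j)\le4^{-i-j},\qquad w_iw_j\le\frac{2^{-i-j}}{R_iR_j}.
\]
Let $f_j,g_j,V_j$ be given by Lemma \ref{block} for $r_j$ and $\Phi_j$. Put $f=\sum f_j$ and $g=\sum g_j$. Since $|f_j|,|g_j|\le w_j$, both series converge in every $A^t_s$. By Lemma \ref{sub}, for each $J$,
\[
\cT_{\Phi_J}(f,g)\le\sum_{j<J}4^jC_0R_j^2+\sum_{j\ge J}4^j8^{-j}+\sum_{i\ne j}2^{-i-j}<\infty .
\]
This proves (a).

On $V_j$ we have $w_j\ge1$, so $|f-f_j|$ and $|g-g_j|$ are at most $1/R_j$ there. Since $|f_j|,|g_j|\le R_j$, \eqref{triv} gives
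\[
\|M_fPM_{\overline g}\|\ge\|M_{f\chi_{V_j}}PM_{\overline g\chi_{V_j}}\|\ge8^j-3C_0
\]
for every $j$. This proves (c).

For the first weak type inequality, let $h\in L^p(\sigma)$ and $E=\{|P(\sigma h)|>\lambda\}$, and put $b=\chi_EP(\sigma h)/|P(\sigma h)|$. Since $b$ is a $\Phi_1$-test function,
\[
\lambda\,\tau(E)\le\int\sigma h\,\overline{P(\tau b)}\,d\mu\le C_1\|h\|_{L^p(\sigma)}\tau(E)^{1/p'} .
\]
The second weak type inequality is symmetric.

Finally, fix $u\in\D^d$ and let $b_i(z)=(u_i-z_i)/(1-\overline{u_i}z_i)$. Then
\[
k_u(z)\overline{k_u(w)}=K(z,w)\prod_i\big(1-b_i(z)\overline{b_i(w)}\big)^s=\sum_\alpha c_\alpha\,b^\alpha(z)K(z,w)\overline{b^\alpha(w)},
\]
where the $c_\alpha$ are independent of $u$ and $\sum|c_\alpha|<\infty$. Let $h=k_u|k_u|^{p'-2}$. Each $\overline{b^\alpha}h$ is the average of two functions of modulus $|h|$, and these are $\Phi_1$-test functions. Integrating the identity against $\sigma h$ therefore gives
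\[
\|fk_u\|_p\,\|gk_u\|_{p'}^{p'}\le C\|h\|_{L^p(\sigma)}=C\|gk_u\|_{p'}^{p'-1},
\]
which is \eqref{sar}. \hfill$\square$

\section{Sarason's condition and the Bergman projection when $p<q$}

In this section $\B=\B_{n_1}\times\dots\times\B_{n_d}$ is a product of complex unit balls, $s_1,\dots,s_d>0$, and
\[
K(z,w)=\prod_{i=1}^d(1-\langle z_i,w_i\rangle)^{-s_i},\qquad k_u=K(\cdot,u)/K(u,u)^{1/2}.
\]
This includes the Szeg\H{o} kernel and all the standard weighted Bergman kernels. For a kernel $H$, let $\|H\|$ be the norm of $h\mapsto\int H(\cdot,w)h(w)\,d\sigma(w)$ from $L^p(\sigma)$ to $L^q(\tau)$.

\begin{theorem}\label{off}
Let $1<p<q<\infty$. Let $\sigma$ and $\tau$ be finite positive Borel measures on $\overline\B$ and $\B$ respectively, and put
\[
S=\sup_{u\in\B}\|k_u\|_{L^q(\tau)}\|k_u\|_{L^{p'}(\sigma)} .
\]
Then
\[
cS\le\|K\|\le\big\||K|\big\|\le C\Big(\frac1p-\frac1q\Big)^{-d}S,
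\]
where $c,C>0$ depend only on the $n_i$ and $s_i$. The first inequality also holds when $p=q$.
\end{theorem}

The proof uses a version for trees of the bisection argument of Christ and Kiselev \cite{CK}. Jordan's centroid of a tree takes the place of the midpoint of an interval.

\begin{lemma}\label{tree}
Let $\epsilon=1/p-1/q>0$, and let $H\ge0$ be a kernel on $(X,\tau)\times(Y,\sigma)$. For $1\le i\le d$ let $\xi_i$ and $\eta_i$ be measurable maps from $X$ and $Y$ to the vertices of a finite tree $\Gamma_i$. For $c\in\Gamma_1\times\dots\times\Gamma_d$, let $W_c$ be the set of $(x,y)$ such that, for every $i$, the path from $\xi_i(x)$ to $\eta_i(y)$ (endpoints included) contains $c_i$. Then
\[
\|H\|\le(8/\epsilon)^d\max_c\|H\chi_{W_c}\| .
\]
\end{lemma}

\begin{proof}
Since $H$ is arbitrary, the case $d=1$ can be applied $d$ times. So let $d=1$ and $B=\max_c\|H\chi_{W_c}\|$. Fix $h,g\ge0$ of norm one in $L^p(\sigma)$ and $L^{q'}(\tau)$. For a subtree $G$, put
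\[
m(G)=\int_{\eta_1^{-1}(G)}h^p\,d\sigma+\int_{\xi_1^{-1}(G)}g^{q'}d\tau,
\]
and let $I(G)$ be the integral of $H(x,y)g(x)h(y)$ over $\xi_1^{-1}(G)\times\eta_1^{-1}(G)$. We prove by induction on the number of vertices that
\[
I(G)\le(2/\epsilon)B\,m(G)^{1+\epsilon}.
\]

There is a vertex $c$ such that every component $G_j$ of $G\setminus\{c\}$ has $m(G_j)\le m(G)/2$. To find it, start anywhere and keep stepping into a component of mass greater than $m(G)/2$. No step can be reversed, so the walk stops. If $\xi_1(x)$ and $\eta_1(y)$ lie in $G$ but not in one and the same $G_j$, then $(x,y)\in W_c$. As $1/p+1/q'=1+\epsilon$, we get
\[
I(G)\le B\,m(G)^{1+\epsilon}+\sum_jI(G_j)\le\Big(1+\frac2\epsilon2^{-\epsilon}\Big)B\,m(G)^{1+\epsilon}.
\]
Since $1-2^{-\epsilon}\ge\epsilon/2$, this closes the induction. The whole tree has mass $2$, and the lemma follows.
\end{proof}

\noindent\textit{Proof of Theorem \ref{off}.}
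We begin with the lower bound, which adapts the rank one arguments of Treil (see \cite{S}) and of \cite{SZ}. Let $\varphi_i$ be the involution of $\B_{n_i}$ that exchanges $0$ and $u_i$. By \cite[Theorem 2.2.2]{R},
\[
k_u(z)\overline{k_u(w)}=K(z,w)\prod_i\big(1-\langle\varphi_i(z_i),\varphi_i(w_i)\rangle\big)^{s_i}.
\]
The product expands as $\sum_\alpha c_\alpha\langle\Xi_\alpha(z),\Xi_\alpha(w)\rangle$, where $\sum|c_\alpha|<\infty$ and $\Xi_\alpha(z)=\bigotimes_i\varphi_i(z_i)^{\otimes\alpha_i}$ has norm at most one. For $p\le q$, an operator from $L^p$ to $L^q$ extends with the same norm to Hilbert space valued functions. This is the theorem of Marcinkiewicz and Zygmund \cite[Theorem 5.5.1]{G}. So each kernel $K(z,w)\langle\Xi_\alpha(z),\Xi_\alpha(w)\rangle$ has norm at most $\|K\|$, and $S\le\|K\|\sum|c_\alpha|$.

\medskip
For the upper bound we use dyadic tents, as in \cite{APR,RTW}. Consider first a single ball, with exponent $s$. Apply \cite[Theorem 4.1]{HK} to the sphere with the metric $|1-\langle\zeta,\zeta'\rangle|^{1/2}$. This gives $0<\delta<1$, $C_1\ge1$, and finitely many sequences $(\mathcal D_j)_{j\ge0}$ of successively finer finite Borel partitions, with $\mathcal D_0$ trivial, such that:
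\begin{itemize}
\item two points in the same member of $\mathcal D_j$ satisfy $|1-\langle\zeta,\zeta'\rangle|\le C_1\delta^j$;
\item two points with $|1-\langle\zeta,\zeta'\rangle|\le\delta^j/C_1$ lie in the same member of $\mathcal D_j$ for at least one of the sequences.
\end{itemize}

For each sequence, the levels $0,\dots,J$ form a rooted tree. Write $|c|$ for the level of a vertex and $c\wedge c'$ for the last common ancestor. For $z$ in the closed ball, take the largest $j\le J$ with $1-|z|\le\delta^j$, and let $v(z)$ be the vertex of level $j$ that contains $z/|z|$. Let $v(0)$ be the root. Each of $1-|z|$, $1-|w|$ and $|1-\langle z/|z|,w/|w|\rangle|$ is at most $2|1-\langle z,w\rangle|$. Hence, summing over the finitely many sequences,
\begin{equation}\label{dy}
|1-\langle z,w\rangle|^{-s}\le C\lim_{J\to\infty}\sum\delta^{-s|v(z)\wedge v(w)|},
\end{equation}
and the sums increase with $J$.

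For a vertex $c$, choose $\zeta_c\in c$ and put $u_c=(1-\delta^{|c|})\zeta_c$. Then $1-|u_c|^2\ge\delta^{|c|}$ and $|1-\langle z,u_c\rangle|\le C\delta^{|v(z)\wedge c|}$. If $c$ lies on the path from $v(z)$ to $v(w)$, then
\[
|v(z)\wedge v(w)|=|v(z)\wedge c|+|v(w)\wedge c|-|c|,
\]
and consequently
\begin{equation}\label{rk}
\delta^{-s|v(z)\wedge v(w)|}\le C|k_{u_c}(z)||k_{u_c}(w)| .
\end{equation}

Now choose one tree for each factor of $\B$, and let $H$ be the product of the corresponding kernels on the left of \eqref{rk}. By \eqref{rk}, $\|H\chi_{W_c}\|\le CS$ for every $c=(c_1,\dots,c_d)$. Lemma \ref{tree} gives $\|H\|\le C\epsilon^{-d}S$, uniformly in $J$. The theorem follows from \eqref{dy} and monotone convergence. \hfill$\square$

\begin{remark}
Let $p<q$, $s\ge1$ and $s'>1$, and let $f\in A^q_{s'}$ and $g\in A^{p'}_s$. By Theorem \ref{off}, $T_fT_{\overline g}$ maps $A^p_s$ boundedly into $A^q_{s'}$ if and only if $\sup_u\|fk_u\|_{A^q_{s'}}\|gk_u\|_{A^{p'}_s}<\infty$. So Sarason's proposed answer is correct off the diagonal, on every polydisk.
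\end{remark}

\begin{remark}
Suppose $T_fT_{\overline g}$ is bounded on $H^p(\partial\B_n)$. Use the case $p=q$ of the lower bound, with $\sigma$ equal to $|g|^{p'}$ times surface measure and $\tau$ equal to $|f|^p$ times normalized surface measure on the sphere of radius $r$. Letting $r\to1$ gives Sarason's condition on the sphere. This is the one step that \cite[Remark 2.5]{I} lacks for the conjectured description of invertible Toeplitz products when $n>1$.
\end{remark}

\section{Fractional integrals, maximal functions, and the Fock projection}

Fix $s_1,\dots,s_d>0$. A rectangle $Q$ in $\R^{n_1}\times\dots\times\R^{n_d}$ is a product of cubes. If these have centers $c_i$ and side lengths $l_i$, put
\[
|Q|_s=\prod_il_i^{s_i},\qquad\omega_Q(x)=\prod_i(l_i+|x_i-c_i|)^{-s_i}.
\]
The product fractional integral and the strong fractional maximal function are
\[
I_s(h\sigma)(x)=\int\frac{h(y)\,d\sigma(y)}{\prod_i|x_i-y_i|^{s_i}},\qquad
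\mathcal M_s(h\sigma)(x)=\sup_{Q\ni x}\frac1{|Q|_s}\int_Q|h|\,d\sigma .
\]
The choice $s_i=n_i$ gives the usual strong maximal function.

\begin{theorem}
Let $1<p<q<\infty$, and let $\sigma,\tau$ be nonzero positive Radon measures. Then $I_s(\,\cdot\,\sigma)$ is bounded from $L^p(\sigma)$ to $L^q(\tau)$ if and only if
\[
\sup_Q\,|Q|_s\,\|\omega_Q\|_{L^q(\tau)}\|\omega_Q\|_{L^{p'}(\sigma)}<\infty,
\]
and $\mathcal M_s(\,\cdot\,\sigma)$ is bounded if and only if
\[
\sup_Q\,\|\omega_Q\|_{L^q(\tau)}\,\sigma(Q)^{1/p'}<\infty .
\]
\end{theorem}

\begin{proof}
Necessity follows from the inequalities $|Q|_s\,\omega_Q(x)\omega_Q(y)\le\prod_i|x_i-y_i|^{-s_i}$ and $\mathcal M_s(\chi_Q\sigma)\ge c\,\sigma(Q)\omega_Q$.

To bound $I_s$, restrict both measures to a large rectangle and rescale it to a product of unit cubes. On each unit cube take partitions as in Section 3, now for the Euclidean distance, and let $v(x)$ be the vertex of level $J$ containing $x$. Then \eqref{dy} holds with $|x-y|^{-s}$ on the left. For a point $x_c\in c$ we have $\delta^{|c|}+|x-x_c|\le C\delta^{|v(x)\wedge c|}$. So on $W_c$ the product of the tree kernels is at most $C|Q|_s\,\omega_Q(x)\omega_Q(y)$, where $Q$ has centers $x_{c_i}$ and side lengths $\delta^{|c_i|}$. Lemma \ref{tree} and monotone convergence give the bound.

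By the usual shifted dyadic grids, $\mathcal M_s$ is dominated by finitely many maximal operators, each taken over a product of dyadic grids. Fix one of these, and keep only finitely many of its rectangles. It is enough to bound uniformly the kernels $H(x,y)=|Q(x)|_s^{-1}\chi_{Q(x)}(y)$, where $Q(x)\ni x$ is a measurable choice among these rectangles, and $H(x,\cdot)=0$ if none contains $x$.

Let $\Gamma_i$ consist of the cubes that occur in the $i$th variable, ordered by inclusion, with $\R^{n_i}$ added as root. Let $\xi_i(x)$ be the $i$th cube of $Q(x)$, and let $\eta_i(y)$ be the smallest member of $\Gamma_i$ containing $y_i$. If $(x,y)\in W_c$ and $H(x,y)\ne0$, then $Q=c_1\times\dots\times c_d$ satisfies $y\in Q\subseteq Q(x)$. Thus $H\chi_{W_c}\le C\omega_Q(x)\chi_Q(y)$, and Lemma \ref{tree} applies.
\end{proof}

We return to $p=q$ and work in $\R\times\R=\mathbb C$. Once the Gaussian weight is absorbed, the Fock projection is a constant multiple of the operator with kernel
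\[
\mathcal F(z,w)=G(z)\,e^{z\overline w}\,G(w),\qquad G(z)=e^{-|z|^2/2}.
\]
Its one weight inequalities were characterized in \cite[Theorem 3.1]{I}.

\begin{theorem}\label{plane}
Let $1<p<\infty$ and let $\Phi_1,\Phi_2,\dots$ be tame families on the plane. Let $T$ be $I_s$, the double Hilbert transform, or the operator with kernel $\mathcal F$. There are locally bounded weights $\sigma,\tau\ge0$ such that, for each $j$, both inequalities in \eqref{tw} hold for $T$ on all $\Phi_j$-test functions, while $T(\,\cdot\,\sigma)$ is unbounded from $L^p(\sigma)$ to $L^p(\tau)$. When $T=I_s$, even $\mathcal M_s(\,\cdot\,\sigma)$ is unbounded.
\end{theorem}

\begin{proof}
We first build, for a given $\eta>0$ and a tame $\Phi$, a pair of bounded weights with testing constants at most $2\eta$ and norm at least $\frac13-\eta$. Their supports and masses will have bounds that depend on $\Phi$ only through its dimension.

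For $I_s$, use the points in the proof of Lemma \ref{geo}, with $\delta^{1/s_i}$ in place of $\delta$ in the $i$th coordinate. For the double Hilbert transform, whose kernel is $(x_1-y_1)^{-1}(x_2-y_2)^{-1}$, do this with $s_1=s_2=1$. Let $\nu_\zeta$ be normalized area on a small square $U_\zeta$ centered at $x(\zeta)$. If $\delta$ and then the squares are small, $\delta^{2n}$ times the kernel is as close as we wish to $\chi_\ell(a)$ on $U_\ell\times U_a$. As in Lemma \ref{block}, the measures $\sigma=\delta^{2n}\sum\sigma_a\nu_a$ and $\tau=\delta^{2n}\sum\tau_\ell\nu_\ell$ have the required properties. Moreover, $U_\ell$ and all the $U_a$ with $a\in\ell$ lie in one rectangle $Q$ with $|Q|_s\le2\delta^{2n}$. So $\mathcal M_s(\,\cdot\,\sigma)$ has norm at least $1/6$.

For $\mathcal F$, take $m,n$ from Proposition \ref{grid} for the family $G^{1-p'}\Phi\cup G^{1-p}\Phi$. Choose real numbers $x_{a,j}$, $1\le j\le N$, that are jointly linearly independent over $\mathbb Q$. By Kronecker's theorem there are distinct real numbers $y_{\ell,k}$, $1\le k\le N$, such that $e^{ix_{a,j}y_{\ell,k}}$ is as close as we wish to $1$ when $a\in\ell$, and to $e^{2\pi ijk/N}$ when $a\notin\ell$. With normalized counting measure, the latter kernel has norm $N^{-1/2}$ on $L^2$ and at most $1$ on $L^1$ and $L^\infty$. Its norm on $L^p$ therefore tends to zero as $N\to\infty$.

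Let $\nu_a$ and $\nu_\ell$ be normalized area on unions of small equal disks centered at the points $x_{a,j}$ and $iy_{\ell,k}$ respectively. As an operator from $L^p(\nu_a)$ to $L^p(\nu_\ell)$, the kernel $e^{z\overline w}$ is then as close as we wish to the constant $\chi_\ell(a)$. Put $\sigma=G^{-p'}\sum\sigma_a\nu_a$ and $\tau=G^{-p}\sum\tau_\ell\nu_\ell$. The isometries $h\mapsto G^{1-p'}h$ and $h\mapsto G^{1-p}h$ reduce the two inequalities for $\mathcal F$ to those for $e^{z\overline w}$ with the measures $\sum\sigma_a\nu_a$ and $\sum\tau_\ell\nu_\ell$. So this pair also has the required properties.

Now assume, as we may, that the $\Phi_j$ increase. Translation preserves the dimension of a tame family. It also preserves each kernel, up to unimodular factors depending on one variable each. So for any $t_j$ we can make the construction at the point $(t_j,t_j)$, with $\Phi=\Phi_j$ and $\eta=8^{-j}$. Multiply the second weight by $j^p$, and call the resulting pair $\sigma^{(j)},\tau^{(j)}$. If $t_j\to\infty$ fast enough, the decay of the kernel makes the norm of $T$ for the pair $\sigma^{(j)},\tau^{(i)}$ at most $2^{-i-j}$ whenever $i\ne j$. For $\sigma=\sum\sigma^{(j)}$ and $\tau=\sum\tau^{(j)}$, the testing constants for each fixed family are finite by the triangle inequality. Restricting to the $j$th pair shows that the norm of $T$, and that of $\mathcal M_s$ when $T=I_s$, is at least $j/6$.
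\end{proof}

\begin{remark}
On nonnegative functions in the plane, $\mathcal M_s\le I_s$. Take $s_1=s_2=1$ and $\Phi_1=\{1\}$, and deduce the weak type inequality from the dual testing condition as in Section 2. We obtain weights for which the strong maximal operator is of weak type $(p,p)$ and satisfies Sawyer's condition on every measurable set, but is not of strong type. Thus the extra hypothesis in Jawerth's theorem cannot be dropped.
\end{remark}

\section{Random weights on a grid}

It remains to prove Proposition \ref{grid}. We will choose weights for which the operator is essentially an average along lines, and its adjoint an average over the lines through a site. The extremal functions will take many widely separated values, placed at random. A tame family cannot follow these values, and this produces a gain in H\"older's inequality in both averages. Two lemmas make this precise.

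\begin{lemma}\label{gain}
Let $Z\ge0$ be a function on a measure space such that $\{\lambda<Z\le2\lambda\}$ has measure at most $\gamma$ for every $\lambda>0$. Then for $1<p<\infty$ and every measurable $E$,
\[
\Big(\int_EZ\Big)^p\le3^p\gamma^{p-1}\int_EZ^p .
\]
\end{lemma}

\begin{proof}
Summing over dyadic ranges gives $\int_{\{Z\le\lambda\}}Z\le2\lambda\gamma$. Hence $\int_EZ\le2\lambda\gamma+\lambda^{1-p}\int_EZ^p$. Take $\lambda^p=\gamma^{-1}\int_EZ^p$.
\end{proof}

The second lemma is a form of the Vapnik--Chervonenkis inequality (see \cite[Chapters 3 and 4]{DL}). Write
\[
S_{\varphi,\lambda}(t)=\{x\in X:\lambda<t|\varphi(x)|\le2\lambda\}.
\]
Note that $S_{\varphi,\lambda}(t)$ and $S_{\varphi,\lambda}(t')$ are disjoint when $t'\ge2t$.

\begin{lemma}\label{vc}
Let $\Phi$ be tame of dimension at most $D$, and let $\nu_1,\dots,\nu_N$ be probability measures on $X$. Let $(t_i,b_i)$, $1\le i\le N$, be independent random pairs taking finitely many values, with $t_i>0$ and $0\le b_i\le\beta$. Put
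\[
Y_{\varphi,\lambda}=\frac1N\sum_ib_i\,\nu_i(S_{\varphi,\lambda}(t_i)).
\]
Then
\[
\mathbb E\sup_{\varphi\in\Phi,\,\lambda>0}(Y_{\varphi,\lambda}-\mathbb EY_{\varphi,\lambda})_+\le4\beta\sqrt{\frac{D\log(N+1)}N}.
\]
\end{lemma}

\begin{proof}
Only finitely many numbers $\nu_i(S_{\varphi,\lambda}(t))$ enter, so countably many pairs $(\varphi,\lambda)$ suffice. The positive part may be dropped, since $Y_{\varphi,\lambda}\to0$ as $\lambda\to\infty$. Choose independent points $x_i$ with laws $\nu_i$, independent also of the pairs. By Jensen's inequality we may replace $\nu_i(S_{\varphi,\lambda}(t_i))$ by the indicator $\chi_i$ of the event $x_i\in S_{\varphi,\lambda}(t_i)$. Symmetrization then bounds the expectation by $2N^{-1}\mathbb E\sup\sum_i\pm b_i\chi_i$, with independent random signs.

Given the $x_i$ and $t_i$, the Sauer--Shelah lemma allows at most $(N+1)^D$ sets of the form $\{i:t_i|\varphi(x_i)|>\lambda\}$. So there are at most $(N+1)^{2D}$ vectors $(\chi_i)$. Finally, the expected maximum of $L$ random sums of $N$ signed terms, each of size at most $\beta$, is at most $\beta\sqrt{2N\log L}$.
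\end{proof}

\noindent\textit{Proof of Proposition \ref{grid}.}
Fix an integer $\Lambda\ge2$ with $\Lambda^{p-1}\ge2$ and $\Lambda^{p'-1}\ge2$. We will choose large integers $M$, $A_0$ and $n$, in this order, depending only on $p$, $\eta$ and $D$. Put $A_j=A_0\Lambda^j$ for $1\le j\le M$, and $m=A_M$.

\medskip
\noindent\emph{The random labels.} Give the sites independent labels $c(a)\in\{0,1,\dots,M\}$. A label $c\ge1$ has probability $\pi_c=\frac12\Lambda^{-c}$, and the label $0$ has the remaining probability. Call $a$ \emph{occupied} if $c(a)\ne0$, and in that case put $B(a)=1/\pi_{c(a)}$. Let $A(\ell)$ be the number of occupied sites on $\ell$.

The labels along $\ell$ form a word $c(\ell)$ with law $\pi^{\otimes m}$. We compare this with other laws $\mathbf Q_1,\dots,\mathbf Q_M$ on words. Under $\mathbf Q_j$, a uniformly chosen set of $A_j$ positions is occupied, and the labels there are independent and uniform on $\{1,\dots,M\}$. Define
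\[
b(\ell)=\sum_{j=1}^M\frac m{A_j}\,\frac{\mathbf Q_j(c(\ell))}{\pi^{\otimes m}(c(\ell))}.
\]
Then $0\le b\le\beta$, where $\beta$ does not depend on $n$, and $b(\ell)=0$ unless $A(\ell)\in\{A_1,\dots,A_M\}$. Under $\mathbf Q_j$, a given position carries a given label $c\ge1$ with probability $A_j/(mM)$. Hence, for an occupied site $a\in\ell$,
\begin{equation}\label{cond}
\mathbb E\big[b(\ell)\chi_{\{A(\ell)=A_j\}}\bigm|c(a)\big]=\frac{B(a)}M,\qquad
\mathbb E\big[b(\ell)\bigm|c(a)\big]=B(a).
\end{equation}

\medskip
\noindent\emph{Good lines and good sites.} Call a line $\ell$ \emph{good} if $b(\ell)>0$ and, for all $\varphi\in\Phi$ and $\lambda>0$,
\begin{equation}\label{gl}
\frac1{A(\ell)}\sum_{a\in\ell\text{ occupied}}\nu_a\big(S_{\varphi,\lambda}(B(a)^{1-p'})\big)\le\frac2M .
\end{equation}
This depends only on the word $c(\ell)$. Under $\mathbf Q_j$, condition on the occupied positions. The numbers $B(a)^{1-p'}$ are then independent and uniform on $M$ values whose successive ratios are at least $2$. So the left side of \eqref{gl} has expectation at most $1/M$. By Lemma \ref{vc} and Markov's inequality, we can fix $A_0$ so large that
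\begin{equation}\label{pl}
\mathbf Q_j(\ell\text{ is not good})\le\tfrac14\qquad\text{for all $j$ and $\ell$.}
\end{equation}

Call a site $a$ \emph{good} if it is occupied and, for all $\varphi\in\Phi$ and $\lambda>0$,
\begin{equation}\label{gs}
\frac1n\sum_{\ell\ni a}b(\ell)\le2B(a),\qquad
\frac1n\sum_{\ell\ni a}b(\ell)\,\nu_\ell\big(S_{\varphi,\lambda}(A(\ell)^{1-p})\big)\le\frac{2B(a)}M .
\end{equation}
The $n$ lines through $a$ meet only at $a$, so their words are independent given $c(a)$. By \eqref{cond}, the two averages in \eqref{gs} have conditional expectations $B(a)$ and at most $B(a)/M$. Recall that $B(a)\ge1$. By Chebyshev's inequality and Lemma \ref{vc}, we can fix $n\ge\beta$ so large that
\begin{equation}\label{ps}
\mathbb P(a\text{ is occupied but not good})\le\frac1{4\beta}\qquad\text{for all }a.
\end{equation}

On good sites and good lines, define
\[
\sigma_a=B(a)^{1-p'},\qquad\tau_\ell=\frac{b(\ell)}n\,A(\ell)^{1-p}.
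\]
Give all other nodes weight zero. These numbers lie in $[0,1]$.

\medskip
\noindent\emph{The testing inequalities.} These hold for every outcome of the labels. Let $|h|=|\varphi|\chi_E$ and $\gamma=2/M$.

Fix a good line $\ell$. Consider pairs $(a,x)$ with $a\in\ell$ occupied, with the measure $\nu_a/A(\ell)$ over each $a$, and let $Z=B(a)^{1-p'}|\varphi(x)|$. By \eqref{gl} we may apply Lemma \ref{gain}, and we do so on the set where $a$ is good and $x\in E$. This gives
\[
\tau_\ell\Big(\sum_{a\in\ell}\sigma_a\int|h|\,d\nu_a\Big)^p\le3^p\gamma^{p-1}\,\frac{b(\ell)}n\sum_{a\in\ell}\sigma_a^p\int|h|^p\,d\nu_a .
\]
Sum over $\ell$, and use the first inequality in \eqref{gs} together with $B(a)\sigma_a^p=\sigma_a$. We obtain \eqref{g1} with the constant $2\cdot3^p\gamma^{p-1}$.

Next fix a good site $a$. Consider pairs $(\ell,x)$ with $\ell\ni a$, with the measure $b(\ell)\nu_\ell/(nB(a))$ over each $\ell$, and let $Z=A(\ell)^{1-p}|\varphi(x)|$. By \eqref{gs} we may apply Lemma \ref{gain} with exponent $p'$, on the set where $\ell$ is good and $x\in E$. Since $(1-p)p'=-p$, this gives
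\[
\sigma_a\Big(\sum_{\ell\ni a}\tau_\ell\int|h|\,d\nu_\ell\Big)^{p'}\le3^{p'}\gamma^{p'-1}\sum_{\ell\ni a}\frac{\tau_\ell}{A(\ell)}\int|h|^{p'}d\nu_\ell .
\]
A line $\ell$ contains at most $A(\ell)$ good sites, so summing over $a$ gives \eqref{g2} with the constant $3^{p'}\gamma^{p'-1}$. We choose $M$ at the outset so that these two constants are at most $\eta^p$ and $\eta^{p'}$.

\medskip
\noindent\emph{The lower bound.} On good nodes put $h_a=B(a)^{p'-1}$ and $g_\ell=A(\ell)^{p-1}$, and put zero elsewhere. Then
\[
\sum_a\sigma_ah_a^p\le W_1:=\sum_{a\text{ occupied}}B(a),\qquad
\sum_\ell\tau_\ell g_\ell^{p'}\le W_2:=\sum_\ell\frac{b(\ell)A(\ell)}n .
\]
There are $m^n$ sites and $nm^{n-1}$ lines, and $\mathbb E[b(\ell)A(\ell)]=mM$. Hence $\mathbb EW_1=\mathbb EW_2=Mm^n$.

Now $W_2$ is the sum of $b(\ell)/n$ over all pairs $a\in\ell$ with $a$ occupied. The pairing
\[
W=\sum_\ell\tau_\ell g_\ell\sum_{a\in\ell}\sigma_ah_a
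\]
is the same sum restricted to the pairs in which $a$ and $\ell$ are both good. By \eqref{pl}, the lines that are not good contribute at most $Mm^n/4$ to $\mathbb EW_2$. Each site contributes at most $\beta$ to $W_2$, so by \eqref{ps} the sites that are not good contribute at most $m^n/4$ to $\mathbb EW_2$. Therefore $\mathbb EW\ge Mm^n/2$. For some outcome of the labels we thus have
\[
W>\frac13\Big(\frac{W_1}p+\frac{W_2}{p'}\Big)\ge\frac13W_1^{1/p}W_2^{1/p'} .
\]
For this outcome the operator has norm at least $1/3$. \hfill$\square$

\begin{thebibliography}{AMPS}

\bibitem[APR]{APR} A. Aleman, S. Pott and M. C. Reguera, \emph{Sarason conjecture on the Bergman space}, Int. Math. Res. Not. IMRN 2017, no. 14, 4320--4349.

\bibitem[AMPS]{AMPS} N. Arcozzi, P. Mozolyako, K.-M. Perfekt and G. Sarfatti, \emph{Bi-parameter potential theory and Carleson measures for the Dirichlet space on the bidisc}, arXiv:1811.04990.

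\bibitem[Ca]{Ca} L. Carleson, \emph{A counterexample for measures bounded on $H^p$ for the bi-disc}, Mittag-Leffler Report No. 7, 1974.

\bibitem[Ch]{Ch} S.-Y. A. Chang, \emph{Carleson measure on the bi-disc}, Ann. of Math. 109 (1979), 613--620.

\bibitem[Cz]{Cz} B. Chazelle, \emph{Lower bounds for orthogonal range searching I: the reporting case}, J. ACM 37 (1990), 200--212.

\bibitem[CK]{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem[CU]{CU} D. Cruz-Uribe, \emph{The invertibility of the product of unbounded Toeplitz operators}, Integral Equations Operator Theory 20 (1994), 231--237.

\bibitem[DL]{DL} L. Devroye and G. Lugosi, \emph{Combinatorial Methods in Density Estimation}, Springer, 2001.

\bibitem[G]{G} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem[HK]{HK} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. 126 (2012), 1--33.

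\bibitem[I]{I} J. Isralowitz, \emph{Invertible Toeplitz products, weighted norm inequalities, and $A_p$ weights}, arXiv:1109.0306.

\bibitem[J]{J} B. Jawerth, \emph{Weighted inequalities for maximal operators: linearization, localization and factorization}, Amer. J. Math. 108 (1986), 361--414.

\bibitem[L]{L} M. Lacey, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, II}, Duke Math. J. 163 (2014), 2821--2840.

\bibitem[LSSU]{LSSU} M. Lacey, E. Sawyer, C.-Y. Shen and I. Uriarte-Tuero, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, I}, Duke Math. J. 163 (2014), 2795--2820.

\bibitem[MPV]{MPV} P. Mozolyako, G. Psaromiligkos and A. Volberg, \emph{Counterexamples for bi-parameter Carleson embedding}, preprint, 2019.

\bibitem[N]{N} F. Nazarov, \emph{A counterexample to Sarason's conjecture}, preprint, 1997.

\bibitem[RTW]{RTW} R. Rahm, E. Tchoundja and B. Wick, \emph{Weighted estimates for the Berezin transform and Bergman projection on the unit ball in $\mathbb C^n$}, arXiv:1601.04240.

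\bibitem[R]{R} W. Rudin, \emph{Function Theory in the Unit Ball of $\mathbb C^n$}, Springer, 1980.

\bibitem[S]{S} D. Sarason, \emph{Products of Toeplitz operators}, in Linear and Complex Analysis Problem Book 3, Part I, Lecture Notes in Math. 1573, Springer, 1994, 318--319.

\bibitem[Sa1]{S1} E. Sawyer, \emph{A characterization of a two-weight norm inequality for maximal operators}, Studia Math. 75 (1982), 1--11.

\bibitem[Sa2]{S2} E. Sawyer, \emph{Weighted inequalities for the two-dimensional Hardy operator}, Studia Math. 82 (1985), 1--16.

\bibitem[Sa3]{S3} E. Sawyer, \emph{A characterization of two weight norm inequalities for fractional and Poisson integrals}, Trans. Amer. Math. Soc. 308 (1988), 533--545.

\bibitem[SWa1]{SWa1} E. Sawyer and Z. Wang, \emph{Weighted inequalities for product fractional integrals}, preprint, 2017.

\bibitem[SWa2]{SWa2} E. Sawyer and Z. Wang, \emph{The $\theta$-bump theorem for product fractional integrals}, Studia Math. 253 (2020).

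\bibitem[SWh]{SWh} E. Sawyer and R. Wheeden, \emph{Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces}, Amer. J. Math. 114 (1992), 813--874.

\bibitem[SU]{SU} V. Stepanov and E. Ushakova, \emph{On weighted Hardy inequality with two-dimensional rectangular operator -- extension of the E. Sawyer theorem}, Math. Inequal. Appl. 24 (2021).

\bibitem[SZ]{SZ} K. Stroethoff and D. Zheng, \emph{Bounded Toeplitz products on the Bergman space of the polydisk}, J. Math. Anal. Appl. 278 (2003), 125--135.

\bibitem[TY]{TY} H. Tanaka and K. Yabuta, \emph{The $n$ linear embedding theorem for dyadic rectangles}, Ann. Acad. Sci. Fenn. Math. 44 (2019), 29--39.

\bibitem[W]{W} R. Wheeden, \emph{A characterization of some weighted norm inequalities for the fractional maximal function}, Studia Math. 107 (1993), 257--272.

\end{thebibliography}

\end{document}
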